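\documentclass[12pt, reqno]{amsart}

\usepackage[ruled]{algorithm2e}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The BNNI algorithm is not consistent]{The Balanced Nearest Neighbor Interchange Algorithm Is Not Consistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The balanced nearest neighbor interchange algorithm (BNNI) is a local
search method for finding phylogenetic trees of small balanced length.
It has been conjectured to be consistent: given the distances in a tree,
it should reach that tree from every starting point. We disprove the
conjecture with an explicit set of 2762 points on a line. The proof
views the balanced length as an average over traveling salesman tours.
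We then show that the search remains inconsistent on $n$ taxa if it may
look ahead $\frac17\log_2 n$ interchanges. It can stop at a tree that
has no correct internal edge and is $\Omega(\sqrt n)$ times as long as
the true tree. In particular, the known consistency theorem for subtree
prune and regraft moves fails when the moves have bounded radius.
Finally, we show that neither a molecular clock nor equal internal edge
lengths restore the consistency of BNNI.
\end{abstract}

\maketitle

\section{Introduction}

Balanced minimum evolution assigns a length to each phylogenetic tree by
a formula of Pauplin \cite{Pauplin2000}, and selects the shortest tree.
Finding this tree is NP-hard \cite{Fiorini2012}. Desper and Gascuel
\cite{Desper2002} proposed to search for it by applying nearest neighbor
interchanges for as long as they decrease the length. Their algorithm is
called BNNI. Together with the variant BSPR, which uses the larger family
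of subtree prune and regraft moves, it is the basis of the widely used
program {\tt FastME} \cite{Lefort2015}. The same length is the quantity
that neighbor-joining minimizes greedily \cite{Gascuel2006}.

When the input consists of the exact distances in a binary tree, that
tree is the unique shortest one \cite{Desper2004}. This does not say that
a local search will find it. On the evidence of simulations, it was
conjectured that BNNI and BSPR do find it, from any starting tree (see
\cite{Bordewich2009,Desper2004}). Bordewich, Gascuel, Huber and Moulton
\cite{Bordewich2009} proved the conjecture for BSPR and left it open for
BNNI. Since then, the guarantee for BSPR has been extended to quartet
consistent inputs \cite{Bordewich2013}, both kinds of moves have been
shown to be edges of the balanced minimum evolution polytope
\cite{Haws2011}, and a search by rooted interchanges has been proved
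consistent for a related criterion on ultrametrics \cite{Moulton2017}.
To our knowledge the conjecture for BNNI has remained open.

We show that it is false. Our starting point is the idea that Levy and
Pachter \cite{Levy2011}, building on Semple and Steel \cite{Semple2004},
used to explain neighbor-net. The balanced length is an average of tour
lengths over circular orderings, so the effect of a local step can be
read off from how often pairs of taxa are adjacent. In Section 2 we turn
this into rules for evaluating splits that a tree does not contain, and
we describe our construction. In Section 3 we prove that it yields
incorrect trees that cannot be improved by any sequence of $r$
interchanges, for any prescribed $r$, and we measure how far these trees
are from the truth. In Section 4 we show that the failure persists under
small errors in the distances, and that it occurs even for equally spaced
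points on a line. Section 5 gives the numbers for our smallest example
and discusses what the results mean for {\tt FastME}.

\section{The mathematics}

We work with a set $X$ of $n\geq 4$ taxa, and refer to \cite{Semple2003}
for background. A {\em tree} is an unrooted tree whose internal vertices
have degree three and whose leaves are the elements of $X$. The number of
edges between $u$ and $v$ in a tree $T$ is denoted by $\tau_T(u,v)$.

\begin{defn}
Deleting an edge $e$ of $T$ divides $X$ into two sets. Each is called a
{\em clade} of $T$, and together they form a {\em split}. The {\em root}
of a clade is the endpoint of $e$ on its side. The {\em depth} of a taxon
in a clade is the number of edges between the taxon and the root.
\end{defn}

A tree is determined by its splits. If the edges of a tree $T^*$ have
non-negative lengths, and the internal edges have positive lengths, then
the resulting distance function $\delta$ on $X$ is a {\em tree metric}
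with {\em true tree} $T^*$.

A circular ordering of $X$ is {\em consistent} with $T$ if every clade of
$T$ is an arc of it. Let $\eta_T(u,v)$ be the probability that $u$ and
$v$ are adjacent in a uniformly random consistent ordering. Semple and
Steel \cite{Semple2004} showed that
\begin{equation}
\label{eq:eta}
\eta_T(u,v)=2^{2-\tau_T(u,v)}.
\end{equation}

\begin{defn}[\cite{Levy2011,Semple2004}]
The {\em balanced length} of $T$ for a dissimilarity map $\delta$ is half
the average length of the tours consistent with $T$:
\[ l(\delta,T)=\frac12\sum_{\{u,v\}}\eta_T(u,v)\delta(u,v). \]
Here and below, such sums run over unordered pairs of distinct taxa.
\end{defn}

By (\ref{eq:eta}), this agrees with Pauplin's formula. For disjoint sets
$A,B$ we write $\eta_T(A,B)=\sum_{u\in A,v\in B}\eta_T(u,v)$. In any
clade the numbers $2^{-d}$, where $d$ runs over the depths of its taxa,
sum to one. Hence if $A$ and $B$ are disjoint clades whose roots are $t$
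edges apart, and $u$ has depth $d$ in $A$, then
\begin{equation}
\label{eq:clades}
\eta_T(A,B)=2^{2-t},\qquad \eta_T(u,B)=2^{-d}\eta_T(A,B).
\end{equation}
This includes the case $B=X\setminus A$, where $t=1$.

\begin{remark}
\label{rem:pendant}
Every taxon has two neighbors in a tour. Adding $h(u)+h(v)$ to
$\delta(u,v)$ for all $u\neq v$ therefore adds $\sum_u h(u)$ to the
balanced length of every tree. In particular, the pendant edge lengths of
the true tree do not affect the comparison of two trees.
\end{remark}

\begin{defn}
Let $A$ be a non-empty proper subset of $X$. The {\em arc number}
$a_T(A)$ is the expected number of maximal arcs formed by $A$ in a
uniformly random ordering consistent with $T$.
\end{defn}

The arc number is the balanced length of $T$ for the split metric of
$\{A,X\setminus A\}$, which equals one on separated pairs and zero on the
others. Part (3) of the next lemma is a quantitative form of the fact
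behind the consistency theorem of \cite{Desper2004}.

\begin{lemma}
\label{lem:arcs}
Arc numbers have the following properties:
\begin{enumerate}
\item $a_T(X\setminus A)=a_T(A)=|A|-\sum_{\{u,v\}\subseteq A}\eta_T(u,v)$.
\item If $A,B$ are disjoint and $A\cup B\neq X$, then
\[ a_T(A\cup B)=a_T(A)+a_T(B)-\eta_T(A,B). \]
\item If $A$ is a clade of $T$ then $a_T(A)=1$. Otherwise
$a_T(A)\geq\frac32$.
\end{enumerate}
\end{lemma}
{\bf Proof}: In any ordering, the arcs of $A$ alternate with those of its
complement, and their number is $|A|$ minus the number of adjacent pairs
in $A$. This gives (1), and (2) follows from (1).

A clade always forms one arc. If $A$ is not a clade, then the subtrees
spanned by $A$ and by $X\setminus A$ share an internal vertex. Each uses
at least two of the three edges there, so they share an edge $e$. On each
side of $e$, choose one taxon in $A$ and one outside $A$. Reversing the
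arc on one side of $e$ pairs up the consistent orderings. In one ordering
of each pair the four chosen taxa alternate between $A$ and its
complement, and then $A$ has at least two arcs. \qed

\medskip

Our examples are metrics $\delta(u,v)=|p(u)-p(v)|$ given by positions
$p:X\to\mathbb{R}$. Such a metric is a weighted sum of split metrics, one
for each gap $G$ between consecutive positions. If $|G|$ is the length of
the gap and $A_G$ is the set of taxa on one side of it, then
\begin{equation}
\label{eq:line}
l(\delta,T)=\sum_G |G|\,a_T(A_G).
\end{equation}
When the positions are distinct, $\delta$ is a tree metric. Its true tree
is the caterpillar that lists the taxa from left to right.

\begin{defn}
An internal edge of a tree is surrounded by four subtrees, two at each
end. A {\em nearest neighbor interchange} (NNI) exchanges a subtree at
one end with a subtree at the other. We write $N_r(T)$ for the set of
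trees other than $T$ that can be reached from $T$ by at most $r$ NNIs.
\end{defn}

\begin{lemma}
\label{lem:nni}
If $T'\in N_r(T)$, then at most $r$ splits of $T$ are missing from $T'$,
and $\eta_{T'}(u,v)\leq 2^r\eta_T(u,v)$ for all $u\neq v$.
\end{lemma}
{\bf Proof}: An NNI replaces one split and changes each $\tau(u,v)$ by at
most one. \qed

\begin{algorithm}
\KwData{A dissimilarity map $\delta$ and a starting tree $T$.}
\KwResult{A tree that no NNI makes shorter.}
\While{some $T'\in N_1(T)$ has $l(\delta,T')<l(\delta,T)$}{
Replace $T$ by a shortest tree in $N_1(T)$\;
}
Output $T$.
\caption{BNNI}
\end{algorithm}

\begin{defn}
Let $\delta$ be a tree metric. An {\em $r$-trap} for $\delta$ is a tree
$T$, different from the true tree, such that $l(\delta,T')>l(\delta,T)$
for every $T'\in N_r(T)$.
\end{defn}

A search is {\em consistent} if it returns the true tree for every tree
metric and every starting tree. A $1$-trap thus shows that Algorithm 1 is
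not consistent, whatever rule is used to choose among improving moves.

The idea of our construction is to make misplaced taxa hold each other in
place. Suppose that $y$ and $z$ are close on the line but far apart in
$T$. By Lemma \ref{lem:arcs}(1), the length of $T$ is reduced by a
multiple of $\eta_T(y,z)$. An NNI that brings $y$ one step closer to $z$
doubles this reduction. We arrange that the same NNI adds a vertex to the
paths of many other such pairs, and so halves all of their reductions.

We first fix the parameters. Let $r\geq1$ and let $g=(g_1,g_2,\ldots)$ be
a bounded sequence of positive integers. Set
\[ \theta_j=\min\{1,(2^r-1)2^{-j}\},\qquad
\gamma_j=2^r-1+\sum_{t>j}\theta_tg_t \quad (j\geq0). \]

\begin{defn}
A pair $(m,g)$, where $m\geq23$ is an integer, is {\em admissible} for
$r$ if $g_j\leq m$ for all $j$ and
\begin{align}
\tfrac12(1-2^{-j})g_j&\geq\gamma_j+\tfrac14 \quad\mbox{for all } j\geq1,
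\label{eq:A}\\
m&\geq r(2\gamma_0+1). \label{eq:B}
\end{align}
\end{defn}

\begin{prop}
\label{prop:param}
The following pairs are admissible:
\begin{enumerate}
\item For $r=1$, any $m\geq23$ with $g=(15,6,4,4,4,\ldots)$.
\item For any $r$, any $m\geq r10^{r+3}$ with
$g_j=2^{r+3}5^{\max\{0,r+3-j\}}$. In this case $r(\gamma_0+1)\leq m/4$.
\end{enumerate}
\end{prop}
{\bf Proof}: In (1) we have $\theta_j=2^{-j}$, so $\gamma_0=11$,
$\gamma_1=\frac72$ and $\gamma_j=1+2^{2-j}$ for $j\geq2$. Condition
(\ref{eq:B}) holds. Condition (\ref{eq:A}) is an equality for $j=1,2$,
and for $j\geq3$ it reads $1-6\cdot2^{-j}\geq\frac14$.

In (2), put $g_0=10^{r+3}$. All the claims follow from
$\gamma_j+1\leq g_j/4$ for $j\geq0$. For $j\geq r+3$ we have
$\gamma_j+1\leq2^r+2^{r+3}2^{r-j}\leq2^{r+1}=g_j/4$. If the inequality
holds for some $j$ with $1\leq j\leq r+3$, then
$\gamma_{j-1}+1\leq\gamma_j+1+g_j\leq5g_j/4=g_{j-1}/4$. \qed

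\medskip

Fix an admissible pair, and set
\[ k=2m+r,\qquad k_i=k+\min\{i,2m+1-i\},\qquad \Lambda=2^{k+2m}. \]

{\em The taxa.} There are two taxa $z_-,z_+$ and $2m$ {\em blocks}
\[ B_i=\{x_{i,1},\ldots,x_{i,k_i},y_i\},\qquad 1\leq i\leq 2m. \]
The total is $n=5m^2+(2r+3)m+2$. We write $z_i=z_+$ for $i\leq m$ and
$z_i=z_-$ for $i>m$.

{\em The tree $T$.} Take a path $z_-,v_1,\ldots,v_{2m},z_+$, and join
$v_i$ by an edge to the root of the rooted caterpillar
\[ (x_{i,1},(x_{i,2},(\ldots,(x_{i,k_i},y_i)\ldots))). \]

{\em The metric $\delta$.} We place the taxa on the line as follows.
\begin{enumerate}
\item The distance from $x_{i,j}$ to $x_{i,j+1}$ is $g_j$. The position
$p(x_{i,j})$ increases with $j$ if $i\leq m$, and decreases with $j$ if
$i>m$.
\item The $x$-taxa of $B_{i+1}$ lie to the right of those of $B_i$, with
a gap of length $2m^2$ between the two sets. Together the $x$-taxa span
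an interval $[0,D]$.
\item We set $p(z_+)=D+\Lambda$ and place $y_1,\ldots,y_m$, in any order,
at the points $D+\Lambda+2t$ for $1\leq t\leq m$.
\item We set $p(z_-)=-\Lambda$ and place $y_{m+1},\ldots,y_{2m}$, in any
order, at the points $-\Lambda-2t$ for $1\leq t\leq m$.
\end{enumerate}
Since $k_i\leq4m$ and $g_j\leq m$, we have $D\leq8m^3+(2m-1)2m^2$, and so
\begin{equation}
\label{eq:D}
D+2m\leq12m^3.
\end{equation}

The following clades of $T$ will be used throughout:
\begin{align*}
L_i&=\{z_-\}\cup B_1\cup\cdots\cup B_i &&(0\leq i\leq2m),\\
U_{i,j}&=\{x_{i,j+1},\ldots,x_{i,k_i},y_i\} &&(0\leq j<k_i).
\end{align*}
Thus $U_{i,0}=B_i$, and every internal edge of $T$ cuts off one of these
sets. We also let $V_i$ be the clade next to $v_i$ that contains $z_i$.
It is $X\setminus L_i$ for $i\leq m$ and $L_{i-1}$ for $i>m$.

The $k_i$ were chosen so that $\tau_T(y_i,z_i)=k+2m+2$ for every $i$. By
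(\ref{eq:eta}) and (\ref{eq:clades}),
\begin{equation}
\label{eq:values}
\Lambda\eta_T(y_i,z_i)=1,\qquad \eta_T(U_{i,j},V_i)=2^{-j}.
\end{equation}
For $i<j\leq m$ we have $\tau_T(y_i,y_j)=2k+2j+2$. Since
$\sum_{j\geq1}(j-1)4^{-j}=\frac19$, it follows that
\begin{equation}
\label{eq:yy}
\Lambda\sum_{i<j\leq m}\eta_T(y_i,y_j)\leq\frac{\Lambda4^{-k}}{9}
=\frac{2^{-r}}{9}.
\end{equation}
By symmetry, the same bound holds for the pairs with $m<i<j$.

\section{The computer science}

We now prove that the tree just constructed stops the search, and then
draw the consequences for local search algorithms.

\begin{thm}
\label{thm:trap}
Let $(m,g)$ be admissible for $r$, and let $\delta$ and $T$ be as in
Section 2. Then
\[ l(\delta,T')>l(\delta,T)+\tfrac1{40}\qquad\mbox{for every } T'\in N_r(T). \]
\end{thm}
{\bf Proof}: We write $\eta',a'$ for $\eta_{T'},a_{T'}$, and
$\Delta f=f(T')-f(T)$ for a function $f$ of trees. We will separate the
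balanced length into a main term and a small remainder.

Define new positions by $p_0(y_i)=p(x_{i,k_i})$, $p_0(z_-)=0$,
$p_0(z_+)=D$ and $p_0(x_{i,j})=p(x_{i,j})$. Let
$\delta_0(u,v)=|p_0(u)-p_0(v)|$, let $h(u)=|p(u)-p_0(u)|$, and set
\[ K(u,v)=\tfrac12\big(\delta_0(u,v)+h(u)+h(v)-\delta(u,v)\big). \]
The triangle inequality gives $K\geq0$. By Remark \ref{rem:pendant},
every tree $T'$ satisfies
\begin{equation}
\label{eq:K}
l(\delta,T')=\sum_uh(u)+l(\delta_0,T')-\sum_{\{u,v\}}K(u,v)\eta'(u,v).
\end{equation}
For the positions $p_0$, the gap between blocks $i$ and $i+1$ has $L_i$
on one side, and the gap between $x_{i,j}$ and $x_{i,j+1}$ has
$U_{i,j}\cup V_i$ on one side. Accordingly we define
\begin{align*}
\varphi_i(T')&=\sum_{j=1}^{k_i-1}g_j\,a'(U_{i,j}\cup V_i)
-\Lambda\eta'(y_i,z_i),\\
\Phi(T')&=2m^2\sum_{i=1}^{2m-1}a'(L_i)+\sum_{i=1}^{2m}\varphi_i(T'),\\
R(T')&=\sum_{\{u,v\}}K(u,v)\eta'(u,v)-\Lambda\sum_{i=1}^{2m}\eta'(y_i,z_i).
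\end{align*}
Equations (\ref{eq:line}) and (\ref{eq:K}) give
\begin{equation}
\label{eq:decomp}
l(\delta,T')=\sum_uh(u)+\Phi(T')-R(T').
\end{equation}

\begin{lemma}
\label{lem:R}
We have $R(T)\geq0$, and $R(T')<\frac29+10^{-8}$ for every $T'\in N_r(T)$.
\end{lemma}
{\bf Proof}: If neither $u$ nor $v$ is a $y$-taxon, or if they lie in the
same block, then the sequence $p(u),p_0(u),p_0(v),p(v)$ is monotone and
$K(u,v)=0$. It remains to consider $u=y_i$ and $v\notin B_i$, and by
symmetry we may take $i\leq m$. If $p(v)>D$ then
\[ K(u,v)=\min\{p(u),p(v)\}-\min\{p_0(u),p_0(v)\}
\in[\Lambda,\Lambda+D+2m]. \]
Otherwise $p(v)\leq p_0(v)$, and $K(u,v)=\max\{0,p_0(v)-p_0(u)\}\leq D$.

Thus $R$ is a combination of adjacency probabilities with non-negative
coefficients. This gives $R(T)\geq0$, and $R(T')\leq2^rR(T)$ by Lemma
\ref{lem:nni}. By (\ref{eq:clades}),
$\sum_i\eta_T(y_i,X\setminus B_i)=\sum_i2^{1-k_i}\leq2^{2-k}$. Using
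(\ref{eq:D}) and (\ref{eq:yy}), we obtain
\[ 2^rR(T)\leq2^r\Big(12m^3\cdot2^{2-k}+\frac29\,2^{-r}\Big)
=48m^34^{-m}+\frac29. \]
The first term is less than $10^{-8}$ when $m\geq23$. \qed

\begin{lemma}
\label{lem:Phi}
For every $T'\in N_r(T)$ we have $\Delta\Phi\geq\frac14$.
\end{lemma}
{\bf Proof}: We first bound how far each term of $\varphi_i$ can fall. By
Lemmas \ref{lem:arcs} and \ref{lem:nni} and equation (\ref{eq:values}),
\[ a_T(U_{i,j}\cup V_i)=2-2^{-j},\qquad
a'(U_{i,j}\cup V_i)\geq\max\{1,2-2^{r-j}\}. \]
Therefore
\begin{equation}
\label{eq:fall}
\Delta a(U_{i,j}\cup V_i)\geq-\theta_j,\qquad
\Delta\big(-\Lambda\eta(y_i,z_i)\big)\geq-(2^r-1),
\end{equation}
and in particular $\Delta\varphi_i\geq-\gamma_0$ for every $i$.

\smallskip
{\em Case 1: some $L_i$ is not a clade of $T'$.} Its arc number rises by
at least $\frac12$, and those of the other $L_{i'}$ do not fall. By
(\ref{eq:B}), $\Delta\Phi\geq m^2-2m\gamma_0\geq m$.

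\smallskip
From now on all the $L_i$ are clades of $T'$, so that
$\Delta\Phi=\sum_i\Delta\varphi_i$. The edges $e_0,\ldots,e_{2m}$ of $T'$
that cut off $L_0,\ldots,L_{2m}$ lie in this order on the path from $z_-$
to $z_+$. Let $s_i\geq1$ be the number of vertices of this path between
$e_{i-1}$ and $e_i$. The subtrees hanging from these vertices carry
exactly the taxa of $B_i$. Hence $s_i=1$ if and only if $B_i$ is a clade
of $T'$.

Call the block $B_i$ {\em intact} if all the sets $U_{i,j}$, for
$0\leq j<k_i$, are clades of $T'$. By Lemma \ref{lem:nni}, at most $r$
blocks are not intact. An intact block hangs from a single vertex and has
the same shape as in $T$. So $\eta'(U_{i,j},V_i)=2^{-j}$, and the arc
numbers in $\varphi_i$ are unchanged. The path from $y_i$ to $z_i$ gains
$s_b-1$ vertices for each block $B_b\subseteq V_i$. For an intact block
we thus have
\begin{equation}
\label{eq:intact}
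\Delta\varphi_i=1-\prod_{b:\,B_b\subseteq V_i}2^{1-s_b}\geq0.
\end{equation}

{\em Case 2: $s_b\geq2$ for some $b$.} By symmetry we may assume $b>m$.
The block $B_b$ is not intact, so at least $m-r+1$ of the blocks
$B_1,\ldots,B_m$ are intact. Each of these has $B_b\subseteq V_i$, and
hence $\Delta\varphi_i\geq\frac12$ by (\ref{eq:intact}). Using
(\ref{eq:B}),
\[ \Delta\Phi\geq\frac{m-r+1}{2}-r\gamma_0\geq\frac12. \]

{\em Case 3: $s_b=1$ for all $b$.} Since $T'\neq T$, some block is not
intact. In view of (\ref{eq:intact}), it suffices to show that
$\Delta\varphi_i\geq\frac14$ for every such block. Let $j\geq1$ be the
least index for which $U_{i,j}$ is not a clade of $T'$. The clades
$U_{i,0},\ldots,U_{i,j-1}$ are attached as in $T$. Therefore the terms of
$\varphi_i$ with index less than $j$ are unchanged, and
$\eta'(U_{i,j-1},V_i)=2^{1-j}$.

Let $d$ be the depth of $x_{i,j}$ in the clade $U_{i,j-1}$ of $T'$, and
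put $w=2^{-d}$. If $d$ were $1$ then $U_{i,j}$ would be a clade, so
$w\leq\frac14$. The complement of $U_{i,j}$ is the union of the clades
$\{x_{i,j}\}$ and $X\setminus U_{i,j-1}$. Lemma \ref{lem:arcs} and
(\ref{eq:clades}) now give
\[ a'(U_{i,j})=2-2w,\qquad \eta'(U_{i,j},V_i)=(1-w)2^{1-j}, \]
and consequently
\[ a'(U_{i,j}\cup V_i)=1+2(1-w)(1-2^{-j})\geq1+\tfrac32(1-2^{-j}). \]
The value in $T$ is $1+(1-2^{-j})$. We bound the remaining terms of
$\varphi_i$ by (\ref{eq:fall}), and conclude from (\ref{eq:A}) that
$\Delta\varphi_i\geq\frac12(1-2^{-j})g_j-\gamma_j\geq\frac14$. \qed

\medskip

The theorem follows from (\ref{eq:decomp}) and the two lemmas, since
$\Delta\Phi-\Delta R>\frac14-\frac29-10^{-8}>\frac1{40}$. \qed

\medskip

We next check that $T$ is not the true tree. In fact it is far from the
true tree, both in shape and in length.

\begin{thm}
\label{thm:far}
Suppose that $m\geq r10^{r+3}$, or that $r=1$ and $m\geq23$. Then there
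is a set of $n=5m^2+(2r+3)m+2$ integers whose metric $\delta(u,v)=|u-v|$,
with true tree $T^*$, has at least $(m!)^2$ different $r$-traps $T$ such
that
\begin{enumerate}
\item no internal edge of $T$ gives a split of $T^*$, and
\item $l(\delta,T)>m\cdot l(\delta,T^*)$.
\end{enumerate}
\end{thm}
{\bf Proof}: We use the construction with the parameters of Proposition
\ref{prop:param}. Both sides of an internal edge of $T^*$ consist of
consecutive taxa on the line. The set $U_{i,j}$ contains $x_{i,k_i}$ and
$y_i$, but not $z_i$, which lies between them. For $1\leq i<2m$, the set
$L_i$ contains $z_-$ and $y_1$, but not $z_+$. This proves (1), and so
$T$ is an $r$-trap by Theorem \ref{thm:trap}.

Let $A=\{z_+,y_1,\ldots,y_m\}$. Lemma \ref{lem:arcs}(1),
(\ref{eq:values}) and (\ref{eq:yy}) give
$a_T(A)\geq m+1-(m+1)/\Lambda$. The same holds for the corresponding set
on the left. Each of these two sets is cut off by a gap of length
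$\Lambda$, so by (\ref{eq:line}),
\[ l(\delta,T)\geq2(m+1)(\Lambda-1),\qquad l(\delta,T^*)=2\Lambda+D+4m. \]
Now (2) follows from $\Lambda\geq16^m$ and (\ref{eq:D}).

Finally, the $y$-taxa can be placed in $(m!)^2$ ways, all of which use
the same set of integers. Once the taxa are identified with their
positions, these choices give trees with different cherries
$\{x_{i,k_i},y_i\}$. \qed

\medskip

The case $r=1$, $m=23$ disproves the conjecture.

\begin{cor}
BNNI is not consistent. There is a tree metric on $2762$ taxa, and an
incorrect tree whose balanced length is increased by every NNI.
\end{cor}

A {\em subtree prune and regraft} move (SPR) detaches a subtree,
suppresses the resulting vertex of degree two to form an edge $e$, and
attaches the subtree to another edge $e'$. Its {\em radius} is the number
of vertices passed on the way from the middle of $e$ to the middle of
$e'$. An SPR of radius $r$ is a sequence of $r$ NNIs. The theorem of
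\cite{Bordewich2009} says that, for a tree metric, every incorrect tree
is shortened by some SPR. Our construction shows that moves of large
radius are needed.

\begin{cor}
\label{cor:radius}
For infinitely many $n$ there is a tree metric on $n$ taxa that has an
$r$-trap with $r\geq\frac17\log_2n$. The trap is $\Omega(\sqrt n)$ times
as long as the true tree. In particular, BSPR is not consistent if its
moves are restricted to radius at most $\frac17\log_2n$.
\end{cor}
{\bf Proof}: Take $m=r10^{r+3}$ in Theorem \ref{thm:far}. Then
$n\leq6m^2$, so $m\geq\sqrt{n/6}$ and
$\log_2n\leq r\log_2100+O(\log r)$. The last expression is at most $7r$
for large $r$. \qed

\begin{remark}
An algorithm based on minimum spanning trees finds a tree of at most
twice the minimum balanced length for every metric \cite{Fiorini2012}.
By Theorem \ref{thm:far}, local optimality under NNIs gives no constant
factor guarantee, even for points on a line.
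\end{remark}

\section{The statistics}

In practice, distances are estimated from data, and one might hope that a
trap disappears when they are perturbed. The margin in Theorem
\ref{thm:trap} rules this out.

\begin{cor}
\label{cor:robust}
Let $\delta$ and $T$ be as in Theorem \ref{thm:trap}. If
$\|\hat\delta-\delta\|_\infty\leq\frac1{40n}$, then
$l(\hat\delta,T')>l(\hat\delta,T)$ for every $T'\in N_r(T)$. Hence, if
distance estimates converge in probability to $\delta$, then BNNI started
at $T$ returns the incorrect tree $T$ with probability tending to one.
\end{cor}
{\bf Proof}: The length of each tour changes by at most $\frac1{40}$, so
each balanced length changes by at most $\frac1{80}$. \qed

\medskip

A molecular clock does not help either. By Remark \ref{rem:pendant}, the
tree $T$ remains a trap if we choose positive pendant edge lengths that
put all the leaves of $T^*$ at the same distance from a fixed internal
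vertex. We may also rescale the metric to make all distances small.

The internal edges of $T^*$ have very different lengths in our
construction, which suggests that BNNI might be consistent when the ratio
of these lengths is bounded. The next theorem shows that it is not, even
when they are all equal. The proof fills the gaps with new taxa, and puts
these so deep in $T$ that they are rarely adjacent to taxa of other
blocks.

\begin{thm}
\label{thm:unit}
For every $r$ and all sufficiently large $n$, the metric
$\delta(u,v)=|u-v|$ on $\{1,\ldots,n\}$ has an $r$-trap.
\end{thm}
{\bf Proof}: Start from the construction with $m=r10^{r+3}$ and $g$ as in
Proposition \ref{prop:param}(2). All positions are then even integers.
Remove the taxa $y_1$ and $y_{2m}$, and let $X$ be an interval of $n$
integers containing the remaining positions. Put $c=p(x_{1,k_1})$. Let
$Y_1$ be the set of unoccupied points of $X$ to the right of $c$, and let
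$Y_{2m}$ be the set of those to the left.

For $i\in\{1,2m\}$, replace the leaf $y_i$ of $T$ by the rooted
caterpillar $(u_1,(u_2,(\ldots)))$, where $u_1,u_2,\ldots$ are the points
of $Y_i$ in order of increasing distance from $x_{i,k_i}$. We again call
this tree $T$. It is not the true tree, because its clade $B_2$ is not an
interval. Replace $y_i$ by $Y_i$ in the sets $B$, $U$, $L$ and $V$, and
put $p_0(u)=p(x_{i,k_i})$ for $u\in Y_i$. Define $h$, $K$ and $\Phi$ as
before, except that the term $-\Lambda\eta'(y_i,z_i)$ is omitted from
$\varphi_1$ and $\varphi_{2m}$. Equation (\ref{eq:K}) still holds.

For $u,v\in Y_i$ we have $K(u,v)=\min\{h(u),h(v)\}$. Let
$Y_{i,q}=\{u\in Y_i:h(u)\geq q\}$ for integers $q\geq1$. By Lemma
\ref{lem:arcs}(1),
\[ \sum_{u\in Y_i}h(u)-\sum_{\{u,v\}\subseteq Y_i}K(u,v)\eta'(u,v)
=\sum_{q:\,Y_{i,q}\neq\emptyset}a'(Y_{i,q}). \]
Let $\Psi(T')$ be the sum of these expressions for $i=1$ and $i=2m$. Then
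\[ l(\delta,T')=\mbox{constant}+\Phi(T')+\Psi(T')-R(T'), \]
where $R$ is what is left of the sum over pairs in (\ref{eq:K}). Its
coefficients are again non-negative. Fix $T'\in N_r(T)$.

We claim that $\Delta\Phi+\Delta\Psi\geq\frac14$. Every non-empty
$Y_{i,q}$ is a clade of $T$, so $\Delta\Psi\geq0$. Every internal edge of
$T$ cuts off one of the sets $L_i$, $U_{i,j}$ or $Y_{i,q}$. If all the
$L_i$ and $U_{i,j}$ are clades of $T'$, then $\Delta\Phi=0$, and some
non-empty $Y_{i,q}$ is not a clade of $T'$, which gives
$\Delta\Psi\geq\frac12$. Otherwise the proof of Lemma \ref{lem:Phi}
applies with one change: for $i\in\{1,2m\}$, an intact block has
$\Delta\varphi_i=0$ in place of (\ref{eq:intact}). This affects only
Case 2, where the bound becomes $(m-r)/2-r\gamma_0$. By Proposition
\ref{prop:param}(2) this is at least $m/4$, and the claim follows.

It remains to bound $R(T')$. The pairs that avoid $Y_1\cup Y_{2m}$ have
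the same coefficients and the same values of $\eta_T$ as in Lemma
\ref{lem:R}, so they contribute less than $\frac29+10^{-8}$. Let $u=u_t$
be the $t$-th point of $Y_i$. If $v\in B_i\setminus Y_i$ then $K(u,v)=0$.
For any $v$, the inequality $\delta(u,v)\geq h(v)-h(u)-\delta_0(u,v)$
gives $K(u,v)\leq D+h(u)$. All odd points were unoccupied, so $u$ is
within $2t$ of $c$, and $h(u)\leq D+2t$. In $T$, the depth of $u$ in
$B_i$ is at least $k+t$. By (\ref{eq:clades}) and Lemma \ref{lem:nni},
the pairs that meet $Y_1\cup Y_{2m}$ contribute at most
\[ 2^r\cdot2\sum_{t\geq1}(2D+2t)\,2^{1-k-t}=8(D+2)4^{-m}<10^{-7} \]
to $R(T')$. Hence $\Delta R\leq R(T')<\frac14$, and
$l(\delta,T')>l(\delta,T)$. \qed

\section{Applications}

We illustrate the proof with our smallest example, and then turn to its
meaning for tree search in practice. Take $r=1$ and $m=23$. There are
$46$ blocks, each with between $48$ and $70$ of the $x$-taxa. The gaps
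within a block are $15,6,4,4,\ldots$, the gaps between blocks have length
$1058$, and $\Lambda=2^{93}$. An NNI destroys exactly one split of $T$.
The table shows the increase in $\Phi$ that this forces, and the bound on
how much the other terms of $\Phi$ can fall.

\begin{center}
\begin{tabular}{l|c|c}
Clade destroyed & Increase at least & Decrease at most\\ \hline
$L_i$ & $529$ & $506$\\
$B_i$ & $11.5$ & $11$\\
$U_{i,1}$ & $3.75$ & $3.5$\\
$U_{i,2}$ & $2.25$ & $2$\\
$U_{i,j}$, $j\geq3$ & $2-2^{1-j}$ & $1+2^{2-j}$
\end{tabular}
\end{center}

\noindent In each row the difference is at least $0.25$, while the
remainder is less than $0.223$. The second row is the essential one. No
gap on the line supports the clade $B_i$, and the edge above it is held
in place by the $23$ misplaced taxa that belong at the opposite end of
the line. The example relies on many taxa acting together and on very
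small adjacency probabilities, which may explain why simulations
supported the conjecture.

Our results concern the search, and do not affect the consistency of the
balanced minimum evolution criterion. Nor do they affect the consistency
of a run of {\tt FastME} that starts from the neighbor-joining tree,
since for a tree metric that tree is already correct. They show that the
guarantee for such a run comes from the starting tree. When the starting
tree comes from another source, the fact that BNNI cannot improve it does
not certify any of its internal edges, even if the distances are exact.
Unrestricted SPR moves do give this guarantee \cite{Bordewich2009}, but
it is lost when their radius is capped at a constant to save time.

Several questions remain. We have not tried to minimize the number of
taxa, and the threshold for $n$ in Theorem \ref{thm:unit} is very large.
We do not know how likely a random starting tree is to lead to a trap.
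Finally, Corollary \ref{cor:radius} shows that a consistent SPR search
needs radius $\Omega(\log n)$, and it would be interesting to know
whether radius $O(\log n)$ is always enough.

\end{document}
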